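\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
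\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\NKinf}{NK^{\mathrm{inf}}}

\begin{document}

\title{Bounded t-structures on equivariant perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear algebraic groups for which the Antieau--Gepner--Heller conjecture holds equivariantly. A bounded t-structure on the perfect complexes of $[X/G]$ forces $X$ to be regular, for all $X$, precisely when the identity component of $G$ is unipotent. For a connected reductive group acting on an affine scheme in characteristic zero, we prove what survives of the conjecture: a bounded t-structure forces the fixed scheme of a maximal torus to be regular. For contracting actions of the multiplicative group this condition is also sufficient. The obstruction lies in the $NK$-groups of Bass. In an appendix we prove the conjecture for complex analytic spaces.
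\end{abstract}
\maketitle

\section{Introduction}

Antieau, Gepner and Heller conjectured in \cite[Conjecture 1.5]{AGH} that the perfect complexes on a finite dimensional noetherian scheme admit a bounded t-structure only when the scheme is regular. This was proved by Smith for affine schemes \cite{smith} and by Neeman in general \cite{neeman}, and it was extended to triangulated categories with a finiteness condition on their finitistic dimension in \cite{BCMPZ}. For algebraic stacks, the strongest result that we know of is due to De Deyn, Lank, Manali Rahul and Peng \cite[Theorem 1.2]{DLMP}. It covers concentrated noetherian stacks of finite dimension which either have quasi-finite and separated diagonal, or are Deligne--Mumford of characteristic zero. All of these have finite stabilisers. The arguments of \cite{neeman,BCMPZ,DLMP} measure a t-structure against a single generator, and it is pointed out in \cite{DLMP} that this breaks down already for $B\Gm$.

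In this paper we treat quotient stacks whose stabilisers may have positive dimension. We work over an algebraically closed field $k$. Our main result says that a bounded t-structure controls the singularities of a fixed scheme.

\begin{introtheorem}\label{thmA}
Assume that $k$ has characteristic zero. Let $G$ be a connected reductive group with maximal torus $T$, acting on an affine scheme $X$ of finite type over $k$. If $\Perf([X/G])$ admits a bounded t-structure, then the fixed scheme $X^T$ is regular.
\end{introtheorem}

Here $X^T$ carries its natural scheme structure, which need not be reduced, and the t-structure is arbitrary: no compatibility with tensor products or with the standard t-structure is assumed. For example, the theorem excludes bounded t-structures, and hence Bridgeland stability conditions, on the equivariant perfect complexes of the nilpotent cone (Example~\ref{nilcone}).

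One cannot replace $X^T$ by $X$. In fact, for contracting actions of $\Gm$ the condition in Theorem~\ref{thmA} is the exact one.

\begin{introcor}\label{corB}
Assume that $k$ has characteristic zero and let $A=\bigoplus_{n\geq 0}A_n$ be a finitely generated commutative graded $k$-algebra. Then $\Perf([\Spec A/\Gm])$ admits a bounded t-structure if and only if $A_0$ is regular.
\end{introcor}

The `if' direction is the easy one and holds in any characteristic. When $A_0=k$, the t-structure is familiar from Koszul duality and its heart consists of linear complexes, see \cite{BGS,MOS} and compare \cite{schnurer,yang}. Together with an elementary local argument, it lets us decide for which groups the conjecture holds as originally stated. By a \emph{$G$-scheme} we mean a scheme of finite type over $k$ with an action of $G$ and a $G$-linearised ample line bundle.

\begin{introtheorem}\label{thmC}
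For a smooth affine algebraic group $G$ over $k$, of any characteristic, the following are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] For every $G$-scheme $X$, the category $\Perf([X/G])$ admits a bounded t-structure if and only if $X$ is regular.
\item[\textnormal{(ii)}] The identity component of $G$ is unipotent.
\end{itemize}
\end{introtheorem}

The proof of Theorem~\ref{thmA} does not follow the known proofs for schemes. Like \cite{AGH}, it uses an obstruction from K-theory. Negative K-groups vanish for many singular schemes, so we use the $NK$-groups in positive degrees instead. If $X^T=\Spec D$ is singular, we construct a hypersurface ring $C$, a homomorphism $C\to D$ and a factorisation
\[
\begin{tikzcd}[column sep=small]
\Perf(C) \arrow[rr,"-\Lotimes_C D"] \arrow[dr,"\Phi"'] && \Perf(D)\\
& \Perf([X/G]). \arrow[ur,"\Psi"'] &
\end{tikzcd}
\]
The horizontal functor is nonzero on some $NK$-group (Lemma~\ref{lem: hypersurface}). This rests on the observation, central to the proof of Vorst's conjecture by Cortiñas, Haesemeyer and Weibel \cite{CHW}, that a singular point carries a differential form of degree larger than its dimension. On the other hand, the theorem of the heart \cite{barwick} shows that a functor which factors through a category with a bounded t-structure is zero on these groups (Lemma~\ref{lem: nil}). For related results on the homotopy K-theory of such categories, see Efimov \cite{efimov}. The functor $\Phi$ is induction from an attracting locus, a construction that we borrow from the theory of windows \cite{HL,SVdB}.

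The local argument behind Theorem~\ref{thmC} needs no generator. It therefore applies to analytic spaces as well, and in an appendix we deduce the following.

\begin{introtheorem}[Theorem \ref{thm: analytic}]\label{thmD}
The perfect complexes on a compact complex analytic space $X$ admit a bounded t-structure if and only if $X$ is a manifold.
\end{introtheorem}

\section{Proofs of the main results}

All rings are commutative and complexes are indexed cohomologically. We regard $\Perf(-)$ as a stable $\infty$-category, and a t-structure on it is a t-structure $(\cP^{\leq 0},\cP^{\geq 0})$ on its homotopy category. It is \emph{bounded} if every object lies in $\cP^{\geq -n}\cap\cP^{\leq n}$ for some $n$. Pullbacks and pushforwards are derived. We use the following notation.
\begin{center}
\begin{tabular}{rl}
$\Perf_W(-)$ & the perfect complexes that are acyclic outside a closed subset $W$;\\
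$\tau^{\geq n}$, $\sigma^{\geq n}$ & the standard and the brutal truncation of a complex;\\
$HH$, $HN$ & Hochschild and negative cyclic homology, always relative to $\Q$;\\
$NE(Y)$ & the cofibre of $E(Y)\to E(Y\times\mathbb{A}^1)$, for a presheaf of spectra $E$.
\end{tabular}
\end{center}
In particular $K_m(A[t])=K_m(A)\oplus NK_m(A)$ for any ring $A$.

\subsection{Nilpotent endomorphisms}
Let $\mathcal{C}$ be a small stable $\infty$-category. An object of $\mathsf{Fun}(B\mathbb{N},\mathcal{C})$ is an object $x$ of $\mathcal{C}$ with an endomorphism $u$. We write $\Nil(\mathcal{C})$ for the full subcategory of the pairs $(x,u)$ such that some power of $u$ is null. It is stable, and it is functorial for exact functors. For $m\geq 0$ we set
\[
\Nil_m(\mathcal{C})=\ker\big(K_m(\Nil(\mathcal{C}))\to K_m(\mathcal{C})\big),
\]
where the map forgets the endomorphism. For a ring $A$, the category $\Nil(\Perf(A))$ consists of the perfect complexes over $A[t]$ that are supported on $t=0$. The fundamental theorem of K-theory \cite[Theorem V.8.1]{weibel} then provides isomorphisms
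\begin{equation}\label{fundamental}
\Nil_m(\Perf(A))\cong NK_{m+1}(A)\qquad(m\geq 0),
\end{equation}
which are natural in $A$.

\begin{lem}\label{lem: nil}
Let $C\to D$ be a ring homomorphism. Assume that the base change functor $\Perf(C)\to\Perf(D)$ is a composite of exact functors $\Perf(C)\to\cP\to\Perf(D)$, where $\cP$ admits a bounded t-structure. Then $NK_m(C)\to NK_m(D)$ is zero for all $m\geq 1$.
\end{lem}
\begin{proof}
By \eqref{fundamental} it is enough to show that $\Nil_m(\cP)=0$ for $m\geq 0$. Let $\cH$ be the heart. Since truncation is functorial, the pointwise t-structure on $\mathsf{Fun}(B\mathbb{N},\cP)$ restricts to a bounded t-structure on $\Nil(\cP)$. Its heart is the abelian category $\Nil(\cH)$ of nilpotent endomorphisms in $\cH$. The assignment $x\mapsto(x,0)$ gives a commutative square of connective K-theory spectra
\[
\begin{tikzcd}
K(\cH)\arrow[r]\arrow[d] & K(\Nil(\cH))\arrow[d]\\
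K(\cP)\arrow[r] & K(\Nil(\cP)).
\end{tikzcd}
\]
By \cite[Theorem 6.1]{barwick}, the inclusion of the heart of a bounded t-structure induces an equivalence on connective K-theory, so the vertical maps are equivalences. The kernels of the powers of $u$ give every $(x,u)\in\Nil(\cH)$ a finite filtration with quotients in $\cH$. Hence the top map is an equivalence by dévissage \cite[\S5, Theorem 4]{quillen}. The bottom map is therefore an equivalence, and it is a section of the forgetful map.
\end{proof}

\subsection{Top forms on hypersurfaces}
In this subsection $k$ has characteristic zero. We extract what we need from the methods of \cite{CHW,CHWW}.

\begin{reminder}\label{reminder: cdh}
Infinitesimal K-theory $K^{\mathrm{inf}}$ is the fibre of the Chern character $K\to HN$, where $K$ is non-connective K-theory. It satisfies cdh descent on schemes of finite type over $k$, see \cite[Theorem 4.6]{CHSW}. In particular $K^{\mathrm{inf}}(Y)\simeq K^{\mathrm{inf}}(Y_{\mathrm{red}})$, and if $Y'\to Y$ is proper and is an isomorphism outside a closed subscheme $W$ with preimage $W'$, then there is a fibre sequence
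\[
K^{\mathrm{inf}}(Y)\to K^{\mathrm{inf}}(Y')\oplus K^{\mathrm{inf}}(W)\to K^{\mathrm{inf}}(W').
\]
Taking products with $\mathbb{A}^1$ shows that both statements hold for $\NKinf$ too.
\end{reminder}

The reduced Hochschild complex of $\Q[t]$ is quasi-isomorphic, as a mixed complex, to $t\Q[t]\oplus\Q[t]dt$ with zero Hochschild differential. Connes' operator is the de Rham differential, which maps the first summand isomorphically to the second. By the Künneth formula we obtain natural isomorphisms $NHN_{n+1}(Y)\cong HH_n(Y)\otimes_{\Q}t\Q[t]$, and so a natural exact sequence
\begin{equation}\label{les}
NK_{n+1}(Y)\to HH_n(Y)\otimes_{\Q}t\Q[t]\to\NKinf_n(Y)\to NK_n(Y).
\end{equation}

\begin{lem}\label{lem: surjective}
Assume that $k$ has finite transcendence degree $r$ over $\Q$ and let $Y$ be a separated scheme of finite type over $k$. Then the first map in \eqref{les} is surjective for $n>\dim Y+r$.
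\end{lem}
\begin{proof}
We show that $\NKinf_n(Y)=0$ for $n>\dim Y+r$. If $Y$ is smooth, then $NK_*(Y)=0$. Moreover $\Omega^q_{Y/\Q}=0$ for $q>\dim Y+r$, so $HH_n(Y)=0$ in our range by the Hochschild--Kostant--Rosenberg theorem. The claim then follows from \eqref{les}.

In general we use induction on $\dim Y$, and we may assume that $Y$ is reduced. Choose a resolution of singularities $Y'\to Y$. With the notation of Reminder~\ref{reminder: cdh}, we may take $W$ and $W'$ of dimension less than $\dim Y$. Then the outer terms of the exact sequence
\[
\NKinf_{n+1}(W')\to\NKinf_n(Y)\to\NKinf_n(Y')\oplus\NKinf_n(W)
\]
are zero.
\end{proof}

\begin{lem}\label{lem: hypersurface}
Let $D$ be a finitely generated $k$-algebra that is not regular. There are a $k$-algebra homomorphism $\varphi\colon k[x_1,\dots,x_e]\to D$, a nonzero polynomial $f\in\ker\varphi$ and an integer $m\geq 1$ such that the map
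\[
NK_m\big(k[x_1,\dots,x_e]/(f^N)\big)\to NK_m(D)
\]
is nonzero for every $N\geq 1$.
\end{lem}
\begin{proof}
Let $\mathfrak{m}$ be a maximal ideal at which $D$ is singular, and let $y_1,\dots,y_e\in\mathfrak{m}$ give a basis of $\mathfrak{m}/\mathfrak{m}^2$. Thus $e>\dim D_{\mathfrak{m}}$. Choose $g\notin\mathfrak{m}$ that vanishes on all irreducible components of $\Spec D$ not containing $\mathfrak{m}$, and set $\varphi(x_i)=gy_i$. These elements again give a basis of $\mathfrak{m}/\mathfrak{m}^2$. Every component of $\Spec D$ either has dimension less than $e$ or is contracted to the origin of $\mathbb{A}^e$. Hence a nonzero polynomial vanishes on the image of $\Spec D$, and some power $f$ of it lies in $\ker\varphi$. Write $C=k[x_1,\dots,x_e]/(f^N)$, which has dimension $e-1$.

The data $D,\mathfrak{m},\varphi,f$ descend to an algebraically closed subfield $k_0\subseteq k$ of finite transcendence degree $r$, say $D=D_0\otimes_{k_0}k$. The map $NK_*(D_0)\to NK_*(D)$ is injective, since $k$ is the filtered union of its finitely generated $k_0$-subalgebras and each of them retracts onto $k_0$. We may therefore assume that $k=k_0$.

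Let $u_1,\dots,u_r$ be a transcendence basis of $k$, set $n=e+r$ and consider
\[
\omega=dx_1\wedge\dots\wedge dx_e\wedge du_1\wedge\dots\wedge du_r\in\Omega^n_{C/\Q}.
\]
The images of the $n$ factors form a basis of $\Omega^1_{D/\Q}\otimes_D D/\mathfrak{m}\cong\mathfrak{m}/\mathfrak{m}^2\oplus\Omega^1_{k/\Q}$, so $\omega$ has nonzero image in $\Omega^n_{D/\Q}$. For $\Q$-algebras the antisymmetrisation map $\Omega^n\to HH_n$ is natural and split injective \cite[Proposition 1.3.16]{loday}. Thus $\omega\otimes t$ is an element of $HH_n(C)\otimes t\Q[t]$ with nonzero image in $HH_n(D)\otimes t\Q[t]$. As $n>\dim C+r$, Lemma~\ref{lem: surjective} lifts it to $NK_{n+1}(C)$. By naturality of \eqref{les}, this lift has nonzero image in $NK_{n+1}(D)$.
\end{proof}

\subsection{Induction from the fixed scheme}
We keep the assumption on the characteristic, and let $G$, $T$ and $X$ be as in Theorem~\ref{thmA}. Embed $X$ equivariantly as a closed subscheme of a finite dimensional representation $V$, with weight spaces $V_\chi$. Choose a cocharacter $\lambda$ of $T$ that pairs non-trivially with every root and with every nonzero weight of $V$. Let $B\supseteq T$ be the Borel subgroup whose roots $\alpha$ satisfy $\langle\alpha,\lambda\rangle>0$; we call these roots positive. The subspace
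\[
V^+=\bigoplus_{\langle\chi,\lambda\rangle\geq 0}V_\chi
\]
is $B$-stable, and the projection $q\colon V^+\to V^T$ is $B$-invariant. The fixed scheme $X^T$ is the scheme-theoretic intersection $X\cap V^T$. Since $q(v)=\lim_{t\to0}\lambda(t)v$, we have an inclusion of sets
\begin{equation}\label{limit}
q(X\cap V^+)\subseteq X^T.
\end{equation}

For a character $\nu$ of $T$, we denote by $\cL_\nu$ the homogeneous line bundle on $G/B$ whose fibre $k_\nu$ at the base point has weight $\nu$. We recall the following from \cite[II.2.2 and II.4.5]{jantzen}. If $\nu$ is antidominant, then $\cL_\nu$ has no higher cohomology, every weight of $H^0(G/B,\cL_\nu)$ is obtained from $\nu$ by adding positive roots, and evaluation at the base point identifies the weight space $H^0(G/B,\cL_\nu)_\nu$ with $k_\nu$. Lastly, we consider the vector bundle $\cE=G\times^B(V/V^+)$ on $G/B$.

\begin{lem}\label{lem: weight}
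There is an antidominant character $\mu$ such that
\[
\RG(G/B,\cL_\mu\otimes\Lambda^i\cE^\vee)_\mu=0\quad\text{for all }i>0.
\]
\end{lem}
\begin{proof}
All weights of $V/V^+$ pair negatively with $\lambda$. So for $i>0$ the bundle $\Lambda^i\cE^\vee$ has a finite equivariant filtration by line bundles $\cL_\gamma$ with $\langle\gamma,\lambda\rangle>0$. Only finitely many $\gamma$ occur, and we choose $\mu$ such that $\mu$ and all $\mu+\gamma$ are antidominant. Then every weight $\chi$ of $\RG(G/B,\cL_{\mu+\gamma})$ satisfies $\langle\chi,\lambda\rangle\geq\langle\mu+\gamma,\lambda\rangle>\langle\mu,\lambda\rangle$, and so $\chi\neq\mu$.
\end{proof}

\begin{center}
* \ \ \ \ \ * \ \ \ \ \ *
\end{center}

We can now construct the factorisation announced in the Introduction.

\begin{prop}\label{prop: factorisation}
Write $X^T=\Spec D$. Let $\varphi\colon k[x_1,\dots,x_e]\to D$ be a $k$-algebra homomorphism and let $f$ be a nonzero element of $\ker\varphi$. Then there is $N\geq1$ such that, for $C=k[x_1,\dots,x_e]/(f^N)$, the base change functor $\Perf(C)\to\Perf(D)$ is a composite of exact functors
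\[
\Perf(C)\xrightarrow{\ \Phi\ }\Perf([X/G])\xrightarrow{\ \Psi\ }\Perf(D).
\]
\end{prop}
\begin{proof}
The rule $(gB,v)\mapsto[g,\,g^{-1}v+V^+]$ defines a $G$-invariant section of the pullback of $\cE$ to $G/B\times X$. Let $Y$ be its derived zero locus, so that $\cO_Y$ is the Koszul complex with terms $\Lambda^i\cE^\vee\boxtimes\cO_X$. The fibre of $Y$ over the base point of $G/B$ is the derived intersection $Y^+$ of $X$ and $V^+$ in $V$. We set $\cY=[Y/G]\simeq[Y^+/B]$. The inclusions of $X^T$ in $X$ and in $V^+$, and the projection $Y\to X$, give morphisms
\[
X^T\times BT\xrightarrow{\ s\ }\cY\xrightarrow{\ p\ }[X/G].
\]
Their composite is the natural morphism, which we call $j$.

We first map $\cY$ to a hypersurface. Lift the elements $\varphi(x_i)$ to polynomial functions on $V^T$. Together with $q$, they define a morphism
\[
\cY\to[V^+/B]\to V^T\to\mathbb{A}^e.
\]
Let $a\in H^0(\cY,\cO_\cY)$ be the pullback of $f$. We claim that $a$ is nilpotent. By \eqref{limit}, some power $a^b$ vanishes on the classical truncation $[(X\cap V^+)/B]$. Hence $a^b\colon\cO_\cY\to\cO_\cY$ factors through $\tau^{\leq-1}\cO_\cY$, and $a^{bc}$ factors through the $c$-th tensor power of this module, which lies in degrees $\leq-c$. Since $\cO_\cY$ lies in degrees $\geq-\operatorname{rank}\cE$, it follows that $a^{bc}=0$ for $c>\operatorname{rank}\cE$. Put $N=bc$. As $f^N$ is not a zero divisor, $\Spec C$ is its derived zero locus in $\mathbb{A}^e$. A nullhomotopy of $a^N$ therefore gives a morphism $h\colon\cY\to\Spec C$.

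The composite $hs$ corresponds to a homomorphism from $C$ to the ordinary ring $\RG(X^T\times BT,\cO)=D$, and it sends $x_i$ to $\varphi(x_i)$. Thus $s^*h^*P\simeq P\Lotimes_CD$, with trivial action of $T$. We take $\mu$ from Lemma~\ref{lem: weight}, keep the notation $\cL_\mu$ for the induced line bundle on $\cY$, and define
\[
\Phi(P)=p_*(h^*P\otimes\cL_\mu),\qquad\Psi(F)=(j^*F)_\mu,
\]
where the subscript denotes the summand of weight $\mu$. These are exact functors between the categories of quasi-coherent complexes, and $\Psi$ preserves perfect complexes. The counit $p^*p_*\to\mathsf{Id}$ induces a natural transformation
\[
\eta_P\colon\Psi\Phi(P)=\big(s^*p^*p_*(h^*P\otimes\cL_\mu)\big)_\mu\longrightarrow\big(s^*h^*P\otimes k_\mu\big)_\mu\simeq P\Lotimes_CD.
\]
Since $\Perf(C)$ is the thick closure of $C$, it remains to show that $\Phi(C)$ is perfect and that $\eta_C$ is invertible.

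The brutal filtration of the Koszul complex gives $\Phi(C)=p_*\cL_\mu$ a finite filtration with graded pieces
\[
\cO_X\otimes_k\RG(G/B,\cL_\mu\otimes\Lambda^i\cE^\vee)[i],\qquad 0\leq i\leq\operatorname{rank}\cE,
\]
where the piece with $i=0$ maps to $\Phi(C)$. In particular $\Phi(C)$ is perfect. By Lemma~\ref{lem: weight}, the functor $\Psi$ annihilates the pieces with $i>0$. Hence the map
\[
D\otimes_kH^0(G/B,\cL_\mu)_\mu\to\Psi\Phi(C)
\]
is invertible. Its composite with $\eta_C$ is evaluation of sections at the base point of $G/B$, which is invertible because $\mu$ is antidominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume that $X^T=\Spec D$ is not regular, and take $\varphi$, $f$ and $m$ from Lemma~\ref{lem: hypersurface}. For the ring $C$ of Proposition~\ref{prop: factorisation}, the map $NK_m(C)\to NK_m(D)$ is nonzero and base change factors through $\Perf([X/G])$. By Lemma~\ref{lem: nil}, this category has no bounded t-structure.
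\end{proof}

\begin{rem}
Lemmas~\ref{lem: nil} and \ref{lem: hypersurface} also say something about schemes. If $D$ is a singular algebra of finite type over $k$, still of characteristic zero, then $\Perf(D)$ is not even a retract of a stable $\infty$-category with a bounded t-structure.
\end{rem}

\subsection{Gluing along weights}
From now on the characteristic of $k$ is arbitrary, unless we say otherwise.

\begin{reminder}\label{reminder: gluing}
Let $\cT$ be generated, as a triangulated category, by triangulated subcategories $\cT'$ and $\cT''$ with $\Hom(\cT'',\cT')=0$. Assume that these have bounded t-structures whose hearts satisfy $\Hom(\cH',\cH''[i])=0$ for $i\leq0$. Then the extension closure of $\cH'\cup\cH''$ is the heart of a bounded t-structure on $\cT$, see \cite[Lemma 2.1]{CP}.
\end{reminder}

\begin{prop}\label{prop: existence}
Let $A=\bigoplus_{n\geq0}A_n$ be a finitely generated graded $k$-algebra, and let $H$ be a linearly reductive group, possibly trivial, acting on $A$ by graded automorphisms. If $A_0$ is regular, then $\Perf([\Spec A/H\times\Gm])$ admits a bounded t-structure.
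\end{prop}
\begin{proof}
All modules and morphisms are $H$-equivariant. For a perfect complex $M$ over $A_0$ and $w\in\mathbb{Z}$, we write $M_w=M\Lotimes_{A_0}A(-w)$. By adjunction,
\begin{equation}\label{hom formula}
\Hom(M_w,M'_{w'}[i])\cong\Hom_{\D(A_0)}(M,M'\Lotimes_{A_0}A_{w-w'}[i]).
\end{equation}
Thus $M\mapsto M_w$ is fully faithful, with image $\cT_w$ say, and $\Hom(\cT_w,\cT_{w'})=0$ for $w<w'$. Let $\cT_{[a,b]}$ be the triangulated subcategory generated by $\cT_a,\dots,\cT_b$. A perfect complex is represented by a bounded complex of finitely generated projective graded modules. By the graded Nakayama lemma, each of its terms is a finite sum of modules $P_w$ with $P$ projective over $A_0$. So every perfect complex lies in some $\cT_{[a,b]}$.

Let $d$ be the global dimension of $A_0$, which is finite. Then
\[
\cH_w=\{M_w[(d+1)w]: M\text{ is a finitely generated }A_0\text{-module}\}
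\]
is the heart of a bounded t-structure on $\cT_w$. For modules $M$ and $M'$, the group \eqref{hom formula} vanishes when $i<-d$. Hence $\Hom(\cH_w,\cH_{w'}[i])=0$ for $w>w'$ and $i\leq0$. We apply Reminder~\ref{reminder: gluing} inductively, with $\cT'=\cT_b$ and $\cT''=\cT_{[a,b-1]}$, and find that the extension closure of $\cH_a\cup\dots\cup\cH_b$ is the heart of a bounded t-structure on $\cT_{[a,b]}$. The inclusions between these categories preserve the hearts and so are t-exact. Their union inherits a bounded t-structure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
The fixed scheme of $\Gm$ on $\Spec A$ is $\Spec A_0$. The two implications are Theorem~\ref{thmA} and Proposition~\ref{prop: existence}.
\end{proof}

\begin{exmp}\label{nilcone}
Let $G\neq1$ be a connected semisimple group in characteristic zero, with Weyl group $W$ and nilpotent cone $\mathcal{N}\subseteq\mathfrak{g}$. By the Chevalley restriction theorem, $\mathcal{N}^T=\mathcal{N}\cap\mathfrak{t}$ is the spectrum of the coinvariant algebra of $W$, a point of length $|W|>1$. So $\Perf([\mathcal{N}/G])$ has no bounded t-structure. In contrast, $\Perf([\mathcal{N}/G\times\Gm])$ has one by Proposition~\ref{prop: existence}, where $\Gm$ acts by scaling.
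\end{exmp}

\subsection{Stabilisers with finitely many simple representations}
The next lemma is a local form of the strategy of \cite{neeman,BCMPZ}: one compares a bounded t-structure with the standard one, and then truncates an approximation of the residue field. It only uses the fact that finitely many representable functors are bounded.

\begin{lem}\label{lem: local}
Let $\cP$ be a triangulated category with a bounded t-structure and an involutive duality $(-)^\vee$. Let $R$ be a noetherian local ring and $\rho\colon\cP\to\Perf(R)$ a triangle functor that commutes with duals. Let $K_1,\dots,K_l\in\cP$ and $M\in\D^{\geq0}(R)$ satisfy the following.
\begin{itemize}
\item[\textnormal{(a)}] If $F\in\cP$ and $s$ is the largest integer with $H^s(\rho F)\neq0$, then $\Hom(F,K_i[-s])\neq0$ for some $i$.
\item[\textnormal{(b)}] For every $n\geq0$ there is $P\in\cP$ with $\tau^{\geq-n}\rho P\cong M$.
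\end{itemize}
Then $M$ is perfect.
\end{lem}
\begin{proof}
Choose $N\geq0$ such that $K_i\in\cP^{\geq-N}$ and $K_i^\vee\in\cP^{\leq N}$ for all $i$. If $F\in\cP^{\leq0}$, then $\Hom(F,K_i[-s])=0$ for $s>N$, so $\rho F\in\D^{\leq N}(R)$ by (a). If $F\in\cP^{\geq0}$, then
\[
\Hom(F^\vee,K_i[-s])\cong\Hom(K_i^\vee[s],F)=0\quad\text{for }s>N.
\]
By (a), the perfect complex $(\rho F)^\vee$ is then represented by a bounded complex of finite free modules in degrees $\leq N$. Dualising it, we have shown that
\begin{equation}\label{amplitude}
\rho(\cP^{\leq0})\subseteq\D^{\leq N}(R)\quad\text{and}\quad\rho(\cP^{\geq0})\subseteq\D^{\geq-N}(R).
\end{equation}

Take $P$ as in (b) for $n=2N$, with truncation map $u\colon\rho P\to M$. Consider the triangle $P'\to P\to Q\to P'[1]$ with $P'\in\cP^{\leq-N-1}$ and $Q\in\cP^{\geq-N}$, and the induced map $v\colon\rho P\to\rho Q$. By \eqref{amplitude} we have $\rho Q\in\D^{\geq-2N}(R)$, so $v=\alpha u$ for some $\alpha\colon M\to\rho Q$. We also have $\rho P'\in\D^{\leq-1}(R)$, so $\Hom(\rho P',M)=0$ and $u=\beta v$ for some $\beta\colon\rho Q\to M$. Now $\beta\alpha u=u$, and the universal property of $u$ gives $\beta\alpha=1$. Hence $M$ is a summand of the perfect complex $\rho Q$.
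\end{proof}

\begin{prop}\label{prop: closed orbit}
Let $G$ be a smooth affine algebraic group, $X$ a $G$-scheme and $W\subseteq X$ a closed invariant subset. Let $x\in W(k)$ have closed orbit, and assume that the stabiliser group scheme $G_x$ has finitely many simple representations. If $\Perf_W([X/G])$ admits a bounded t-structure, then $\cO_{X,x}$ is regular.
\end{prop}
\begin{proof}
Let $Z\cong G/G_x$ be the reduced orbit of $x$. We identify equivariant coherent sheaves on $Z$ with finite dimensional representations of $G_x$, and denote the simple ones by $S_1,\dots,S_l$. Since $X$ has a linearised ample line bundle, every equivariant coherent sheaf on $X$ is a quotient of an equivariant vector bundle \cite{thomason}. In particular there is a map from such a bundle, of rank $e$ say, to $\cO_X$ whose image is the ideal of $Z$. Let $K$ be its Koszul complex. We apply Lemma~\ref{lem: local} to $R=\cO_{X,x}$ and the functor $\rho$ that takes the stalk at $x$.

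The cohomology sheaves of $K$ are $\cO_Z$-modules. Let $U=\cH^{-c}(K)$ be the lowest nonzero one. Choose equivariant vector bundles $E_i$ that surject onto $S_i^\vee\otimes U$, where duals and tensor products of representations are taken on $Z$, and set $K_i=K\otimes E_i^\vee[-c]$. Then $K_i$ is supported on $Z$, has cohomology in degrees $\geq0$, and
\[
S_i\subseteq U\otimes U^\vee\otimes S_i\subseteq U\otimes E_i^\vee|_Z=\cH^0(K_i).
\]
Let $F$ and $s$ be as in condition (a). The support of $\tau^{>s}F$ is closed and invariant and misses $x$, so it is disjoint from $Z$. It follows that
\[
\Hom(F,K_i[-s])\cong\Hom(\tau^{\leq s}F,K_i[-s])\cong\Hom(\cH^s(F),\cH^0(K_i)).
\]
By Nakayama's lemma $\cH^s(F)|_Z$ is nonzero, so it surjects onto some $S_i$. This proves (a).

For (b), take a resolution $E^\bullet\to\cO_Z$ by equivariant vector bundles, and let $M$ be the stalk at $x$ of $K\otimes\cO_Z[-e]$. For $m>n+e$, the perfect complex $P=K\otimes\sigma^{\geq-m}E^\bullet[-e]$ is supported on $Z$ and satisfies $\tau^{\geq-n}\rho P\cong M$.

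We conclude that $M$ is perfect. Its differential is zero, so $\cO_{Z,x}$ has finite projective dimension over $R$. As $Z$ is smooth, the residue field has finite projective dimension over $\cO_{Z,x}$, and hence over $R$. Thus $R$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume (ii). If $X$ is regular, then the perfect complexes on $[X/G]$ are the bounded complexes with coherent cohomology, and the standard t-structure is bounded. If $X$ is singular, then its singular locus contains a closed orbit $Gx$. The group scheme $G_x\cap G^\circ$ is unipotent and normal in $G_x$, so it acts trivially on every simple representation of $G_x$. The quotient of $G_x$ by it is a finite group. Hence Proposition~\ref{prop: closed orbit} applies, and there is no bounded t-structure.

If (ii) fails, then $G$ contains a copy of $\Gm$. Let $Y=\Spec k[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ of degree one, and let $X=G\times^{\Gm}Y$. This is an affine $G$-scheme with $[X/G]\cong[Y/\Gm]$. It is not reduced, and yet $\Perf([X/G])$ admits a bounded t-structure by Proposition~\ref{prop: existence}.
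\end{proof}

\begin{rem}
We do not obtain a necessary and sufficient condition for an arbitrary action. Regularity of $X^T$ is not sufficient in general, since $X^T$ may be empty while $X$ is singular along a closed orbit with finite stabiliser. Theorem~\ref{thmA} and Proposition~\ref{prop: closed orbit} suggest a common generalisation, namely that a bounded t-structure forces $X^S$ to be regular at $x$ whenever $Gx$ is closed and $S$ is a maximal torus of $G_x$. We have not proved this, nor Theorem~\ref{thmA} in positive characteristic.
\end{rem}

\appendix
\section{Complex analytic spaces}

For a complex analytic space $X$, not necessarily reduced, $\Perf(X)$ denotes the full subcategory of the derived category of $\cO_X$-modules formed by the complexes that are locally quasi-isomorphic to bounded complexes of finite free modules. Coherent sheaves on $X$ need not be quotients of vector bundles. However, Lemma~\ref{lem: local} only calls for complexes supported at one point, and these can be constructed locally.

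\begin{thm}\label{thm: analytic}
Let $W$ be a closed analytic subset of a complex analytic space $X$. If $\Perf_W(X)$ admits a bounded t-structure, then $X$ is smooth at every point of $W$. The converse holds when $W$ is compact.
\end{thm}
\begin{proof}
Let $x\in W$ and $R=\cO_{X,x}$, and let $\rho$ take the stalk at $x$. Choose generators $y_1,\dots,y_e$ of the maximal ideal, with Koszul complex $K$. If $L$ is a bounded complex of finite free $R$-modules, then $K\otimes_RL$ is defined on a neighbourhood of $x$ in which $x$ is the only common zero of the $y_i$. It is acyclic away from $x$, so its extension by zero is an object $\widetilde{L}$ of $\Perf_W(X)$ with $\rho\widetilde{L}=K\otimes_RL$.

Let $K_1$ be the shift of $\widetilde{R}$ whose lowest nonzero cohomology sheaf is in degree zero. This sheaf is a sum of copies of the skyscraper sheaf $\mathbb{C}_x$. For $F$ and $s$ as in Lemma~\ref{lem: local}(a), the complex $\tau^{>s}F$ vanishes near $x$. Therefore
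\[
\Hom(F,K_1[-s])\cong\Hom(\cH^s(F),\cH^0(K_1)),
\]
which is nonzero by Nakayama's lemma. Next, let $E^\bullet$ be a resolution of $\mathbb{C}$ by finite free $R$-modules. Condition (b) holds for $M=K\otimes_R\mathbb{C}[-e]$, with $P=\widetilde{L}[-e]$ and $L=\sigma^{\geq-m}E^\bullet$ for $m>n+e$. Hence $M$ is perfect, and so is its summand $\mathbb{C}[-e]$. Thus $R$ is regular.

Conversely, if $W$ is compact and consists of smooth points, then $\Perf_W(X)$ is the category of bounded complexes with coherent cohomology supported on $W$. The standard t-structure on it is bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{K-theoretic obstructions to bounded t-structures}, Invent. Math. \textbf{216} (2019), 241--300.

\bibitem{barwick} C.~Barwick, \emph{On exact $\infty$-categories and the theorem of the heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

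\bibitem{BGS} A.~Beilinson, V.~Ginzburg and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem{BCMPZ} R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker and J.~Zheng, \emph{Bounded t-structures, finitistic dimensions, and singularity categories of triangulated categories}, arXiv:2401.00130.

\bibitem{CP} J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor. Math. Phys. \textbf{14} (2010), 563--607.

\bibitem{CHSW} G.~Cortiñas, C.~Haesemeyer, M.~Schlichting and C.~Weibel, \emph{Cyclic homology, cdh-cohomology and negative K-theory}, Ann. of Math. \textbf{167} (2008), 549--573.

\bibitem{CHWW} G.~Cortiñas, C.~Haesemeyer, M.~E.~Walker and C.~Weibel, \emph{Bass' NK groups and cdh-fibrant Hochschild homology}, Invent. Math. \textbf{181} (2010), 421--448.

\bibitem{CHW} G.~Cortiñas, C.~Haesemeyer and C.~Weibel, \emph{K-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21} (2008), 547--561.

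\bibitem{DLMP} T.~De Deyn, P.~Lank, K.~Manali Rahul and F.~Peng, \emph{Categorical characterizations of regularity for algebraic stacks}, arXiv:2504.02813.

\bibitem{efimov} A.~I.~Efimov, \emph{Theorem of the heart for Weibel's homotopy K-theory}, arXiv:2603.08653.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{loday} J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Grundlehren Math. Wiss. 301, Springer, 1998.

\bibitem{MOS} V.~Mazorchuk, S.~Ovsienko and C.~Stroppel, \emph{Quadratic duals, Koszul dual functors, and applications}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1129--1172.

\bibitem{neeman} A.~Neeman, \emph{Bounded t-structures on the category of perfect complexes}, Acta Math. \textbf{233} (2024), 239--284.

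\bibitem{quillen} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{schnurer} O.~M.~Schnürer, \emph{Perfect derived categories of positively graded DG algebras}, arXiv:0809.4782.

\bibitem{smith} H.~Smith, \emph{Bounded t-structures on the category of perfect complexes over a Noetherian ring of finite Krull dimension}, Adv. Math. \textbf{399} (2022), 108241.

\bibitem{SVdB} Š.~Špenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{thomason} R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987), 16--34.

\bibitem{weibel} C.~A.~Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem{yang} D.~Yang, \emph{Some examples of t-structures for finite-dimensional algebras}, arXiv:1910.06139.

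\end{thebibliography}

\end{document}
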